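\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Zero Lie products and approximate diagonals]{Zero Lie products and approximate diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Mathematics Subject Classification}. 43A20, 46H05, 47B48.}
\keywords{Zero Lie product determined Banach algebra, two-sided zero product, property $\mathbb{B}$, approximate diagonal, group algebra.}

\begin{abstract}
A Banach algebra $A$ is called zero Lie product determined when the only continuous bilinear functionals vanishing on all commuting pairs are the functionals $(a,b)\mapsto\tau(ab-ba)$ with $\tau\in A^*$. Alaminos, Bre\v sar, Extremera and Villena proved that amenable Banach algebras with property $\mathbb{B}$, among them the group algebras of amenable groups, belong to this class. They deduced this from a description of the continuous bilinear maps that vanish whenever $ab=ba=0$. We give a short proof of that description. If one subtracts from such a map its average over an approximate diagonal, the remainder vanishes on one-sided zero products, and property $\mathbb{B}$ applies to it directly.
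\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex Banach algebra. We write $[a,b]=ab-ba$ and $a\circ b=ab+ba$, and denote by $[A,A]$ the linear span of the commutators. Following Alaminos, Bre\v sar, Extremera and Villena~\cite{I}, we call $A$ \emph{zero Lie product determined} if each continuous bilinear functional $\varphi$ on $A\times A$ such that
\begin{equation}\label{lie}
a,b\in A,\ [a,b]=0\ \ \Longrightarrow\ \ \varphi(a,b)=0
\end{equation}
can be written as $\varphi(a,b)=\tau([a,b])$ with $\tau\in A^*$. It is proved in~\cite{I} that $L^1(G)$ has this property for every amenable locally compact group $G$. The theorem behind this result, \cite[Theorem~4.3]{I}, deals with the weaker condition
\begin{equation}\label{two}
a,b\in A,\ ab=ba=0\ \ \Longrightarrow\ \ \varphi(a,b)=0.
\end{equation}
It says that if $A$ is amenable and has property $\mathbb{B}$, then every continuous bilinear map $\varphi$ from $A\times A$ to a Banach space which satisfies~\eqref{two} has the form $\varphi(a,b)=\Phi([a,b])+\Psi(a\circ b)$, with $\Phi$ and $\Psi$ linear and continuous. Our purpose is to give a simpler proof of this theorem, with the same hypotheses and the same conclusion.

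The earlier proofs known to us all rest on the functional identity
\begin{equation}\label{four}
\varphi(ab,cd)+\varphi(da,bc)=\varphi(a,bcd)+\varphi(dab,c).
\end{equation}
In~\cite{I} it is extracted from an identity in six variables, converted by Cohen's factorization theorem into one in three variables, and then averaged over an approximate diagonal. The sequel~\cite[Section~2]{II} starts from the identity in three variables, treats the symmetric and skew-symmetric parts of $\varphi$ separately, and builds a derivation $A\to A^*$ from the latter; see also~\cite[Chapter~6]{book} and~\cite[Theorem~2.1]{BGV}. For unital algebras over a field, Bajuk and Bre\v sar~\cite[Theorems~3.1 and~4.1]{BB} have short versions of both arguments, which take~\eqref{four} as known. The group algebra result can also be deduced from Johnson's theorem on Jordan derivations~\cite{J96}, as noted in~\cite[Section~3]{II}, but that route does not treat~\eqref{two}. The method of~\cite[Section~2]{II} has the merit of covering weakly amenable algebras with property $\mathbb{B}$ and a bounded approximate identity, and so all group algebras. We do not reprove that extension.

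Our proof does without~\eqref{four}, and it uses neither factorization nor derivations. Let $T$ be the linear operator obtained by averaging $\varphi$ over an approximate diagonal. The key observation is that
\[
ab=0\ \ \Longrightarrow\ \ \varphi(b,a)=T(ba).
\]
Thus $(a,b)\mapsto\varphi(b,a)-T(ba)$ vanishes on \emph{one-sided} zero products, and property $\mathbb{B}$ shows at once that it is a linear function of $ab$. The operator $T$ and the substitution $\varphi(bs,ta)$ used below both come from the proofs of~\cite[Lemmas~4.1 and~4.2]{I} (for the first of these lemmas see also~\cite{Jordan}). What is new is that we average between the two applications of property $\mathbb{B}$ rather than after them, so that no functional identity has to be derived or solved.

Section~\ref{s2} contains the whole proof of the theorem and its consequence for zero Lie products. In Section~\ref{s3} we pass to group algebras.

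\section{Two-sided zero products in amenable Banach algebras}\label{s2}

A Banach algebra $A$ has \emph{property $\mathbb{B}$} (see~\cite{MPZP,I}) if each continuous bilinear functional $\psi$ on $A\times A$ such that
\begin{equation}\label{one}
s,t\in A,\ st=0\ \ \Longrightarrow\ \ \psi(s,t)=0
\end{equation}
satisfies $\psi(ab,c)=\psi(a,bc)$ for all $a,b,c\in A$.

We give the projective tensor product $A\widehat{\otimes}A$ its usual bimodule structure, $a\cdot(s\otimes t)=as\otimes t$ and $(s\otimes t)\cdot a=s\otimes ta$. A continuous bilinear map $\varphi$ on $A\times A$ induces a continuous linear map $\widehat{\varphi}$ on $A\widehat{\otimes}A$ with $\widehat{\varphi}(s\otimes t)=\varphi(s,t)$. The map induced by the product of $A$ is denoted by $\pi$. Amenability of $A$ amounts to the existence of an \emph{approximate diagonal}, that is, a bounded net $(u_\lambda)_{\lambda\in\Lambda}$ in $A\widehat{\otimes}A$ with
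\[
a\cdot u_\lambda-u_\lambda\cdot a\to0\quad\text{and}\quad\pi(u_\lambda)a\to a\qquad(a\in A).
\]
Applying $\pi$ to the first relation, we see that $(\pi(u_\lambda))$ is a bounded two-sided approximate identity.

We use property $\mathbb{B}$ in the following standard form (compare~\cite[Lemma~2.3]{MPZP}).

\begin{lemma}\label{lem}
Suppose that $A$ has property $\mathbb{B}$ and an approximate identity $(e_\lambda)$. If $Y$ is a Banach space and $\psi\colon A\times A\to Y$ is a continuous bilinear map satisfying~\eqref{one}, then
\[
\psi(s,t)=\lim_\lambda\psi(st,e_\lambda)\qquad(s,t\in A).
\]
\end{lemma}

\begin{proof}
Property $\mathbb{B}$, applied to $\xi\circ\psi$ for every $\xi\in Y^*$, gives $\psi(st,e_\lambda)=\psi(s,te_\lambda)$, and $te_\lambda\to t$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.3]{I}}]\label{main}
Suppose that the Banach algebra $A$ is amenable and has property $\mathbb{B}$. If $X$ is a Banach space and $\varphi\colon A\times A\to X$ is a continuous bilinear map satisfying~\eqref{two}, then
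\[
\varphi(a,b)=\Phi([a,b])+\Psi(a\circ b)\qquad(a,b\in A)
\]
for some continuous linear operators $\Phi\colon[A,A]\to X$ and $\Psi\colon A\to X$.
\end{theorem}

\begin{proof}
Take an approximate diagonal $(u_\lambda)_{\lambda\in\Lambda}$, put $e_\lambda=\pi(u_\lambda)$, and fix an ultrafilter $\mathcal{U}$ on $\Lambda$ containing all tails. Bounded nets in $X\subseteq X^{**}$ have weak$^*$ limits along $\mathcal{U}$, so the formulas
\[
T(a)=\lim_{\mathcal{U}}\widehat{\varphi}(a\cdot u_\lambda),\qquad
S(a)=\lim_{\mathcal{U}}\varphi(e_\lambda,a)
\]
define bounded linear operators $T,S\colon A\to X^{**}$.

Let $a,b\in A$ satisfy $ab=0$. If $st=0$, then $(bs)(ta)=(ta)(bs)=0$, and so $\varphi(bs,ta)=0$. Lemma~\ref{lem}, applied to $(s,t)\mapsto\varphi(bs,ta)$, gives
\[
\varphi(bs,ta)=\lim_\lambda\varphi(bst,e_\lambda a)=\varphi(bst,a)\qquad(s,t\in A).
\]
By linearity and continuity, $\widehat{\varphi}(b\cdot u\cdot a)=\varphi(b\pi(u),a)$ for every $u\in A\widehat{\otimes}A$. Since $(ba)\cdot u_\lambda-b\cdot u_\lambda\cdot a\to0$, it follows that
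\[
T(ba)=\lim_{\mathcal{U}}\widehat{\varphi}(b\cdot u_\lambda\cdot a)
=\lim_{\mathcal{U}}\varphi(be_\lambda,a)=\varphi(b,a).
\]

We have shown that the map $(a,b)\mapsto\varphi(b,a)-T(ba)$ satisfies~\eqref{one}. By Lemma~\ref{lem} again, for all $a,b\in A$,
\[
\varphi(b,a)-T(ba)=\lim_\lambda\bigl(\varphi(e_\lambda,ab)-T(e_\lambda ab)\bigr)=S(ab)-T(ab).
\]
With $a$ and $b$ interchanged, this reads
\begin{equation}\label{form}
\varphi(a,b)=T([a,b])+S(ba)\qquad(a,b\in A).
\end{equation}

It remains to return from $X^{**}$ to $X$. Taking $b=e_\lambda$ in~\eqref{form}, we see that $\varphi(a,e_\lambda)\to S(a)$ in norm. Hence $S(A)\subseteq X$, and then $T([A,A])\subseteq X$ by~\eqref{form}. As $ba=\frac12\,a\circ b-\frac12[a,b]$, the operators $\Phi=(T-\frac12S)|_{[A,A]}$ and $\Psi=\frac12S$ are as required.
\end{proof}

\begin{corollary}[{\cite[Corollary~4.4]{I}}]\label{cor}
Every amenable Banach algebra with property $\mathbb{B}$ is zero Lie product determined.
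\end{corollary}

\begin{proof}
A continuous bilinear functional $\varphi$ satisfying~\eqref{lie} also satisfies~\eqref{two}, so Theorem~\ref{main} provides $\Phi$ and $\Psi$. We have $\Psi(a\circ a)=\varphi(a,a)=0$ for all $a$, and hence $\Psi(a\circ b)=0$ for all $a,b$ by polarization. Therefore $\varphi(a,b)=\tau([a,b])$, where $\tau\in A^*$ is a Hahn--Banach extension of $\Phi$.
\end{proof}

\section{Group algebras}\label{s3}

To apply Corollary~\ref{cor} to $L^1(G)$ we need the same two facts that are quoted for this purpose in~\cite{I}. One is Johnson's classical theorem that $L^1(G)$ has an approximate diagonal whenever $G$ is amenable (see~\cite[Theorems~2.1.8 and~2.2.4]{R}). The other is the next lemma, due to Alaminos, Bre\v sar, Extremera and Villena~\cite{MPZP}. We include a proof only to keep this note independent of the literature on zero products. The reduction to the circle is their idea, and the step involving distributions is the classical proof that a point is a set of spectral synthesis.

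\begin{lemma}\label{group}
For every locally compact group $G$, the algebra $L^1(G)$ has property $\mathbb{B}$.
\end{lemma}

\begin{proof}
We regard $L^1(G)$ as an ideal of the measure algebra $M(G)$, write convolution as juxtaposition, and denote by $\delta_x$ the point mass at $x\in G$. Let $\psi$ be a continuous bilinear functional satisfying~\eqref{one}. Fix $a,b\in L^1(G)$ and $x\in G$, and consider the bounded sequence
\[
d_n=\psi(a\delta_x^{n},\delta_x^{-n}b)\qquad(n\in\mathbb{Z}).
\]
Let $\mathbb{T}=\mathbb{R}/2\pi\mathbb{Z}$. The map $f\mapsto\sum_n\widehat f(n)\delta_x^n$ is an algebra homomorphism from $C^\infty(\mathbb{T})$, with the pointwise product, to $M(G)$. If $f,g\in C^\infty(\mathbb{T})$ and $fg=0$, then also $f(\cdot+\theta)g(\cdot+\theta)=0$, so~\eqref{one} gives
\[
\sum_{n,m}e^{i(n+m)\theta}\,\widehat f(n)\,\widehat g(m)\,\psi(a\delta_x^n,\delta_x^mb)=0\qquad(\theta\in\mathbb{T}).
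\]
Integrating over $\theta$, we get $\sum_n\widehat f(n)\widehat g(-n)d_n=0$. If $f$ vanishes near $0$, we may let $g$ run through a sequence of nonnegative smooth functions with $\widehat g(0)=1$ and supports shrinking to $\{0\}$. Dominated convergence then gives $\sum_n\widehat f(n)d_n=0$.

Thus the distribution $f\mapsto\sum_n\widehat f(n)d_n$ is supported in $\{0\}$, so it is a finite linear combination of the functionals $f\mapsto f^{(k)}(0)$ \cite[Theorem~6.25]{Ru}. Evaluating it at $e^{in\theta}$ shows that $d_n$ is a polynomial in $n$. Being bounded, this polynomial is constant. The equality $d_1=d_0$, with $b$ replaced by $\delta_xb$, says that
\[
\psi(a\delta_x,b)=\psi(a,\delta_xb).
\]
Multiplying by $c(x)$, where $c\in L^1(G)$, and integrating over $G$, we obtain $\psi(ac,b)=\psi(a,cb)$.
\end{proof}

Corollary~\ref{cor}, Lemma~\ref{group} and Johnson's theorem now give the result on group algebras.

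\begin{theorem}[{\cite[Theorem~4.5]{I}}]
The group algebra $L^1(G)$ of every amenable locally compact group $G$ is zero Lie product determined.
\end{theorem}

\end{document}
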